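\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\newcommand{\fr}[1]{\|#1\|_{\rm F}}
\newcommand{\cP}{\mathcal{P}_\alpha(\eta,M)}
\newcommand{\cQ}{\mathcal{Q}_\alpha(\eta,M)}
\newcommand{\cS}{\mathcal{S}_\eta}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Oop}{\hat\Omega_k^{\rm op}}
\newcommand{\OF}{\hat\Omega^{\rm F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Minimax Rates for Precision Matrices with Bandable Cholesky Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Ren determined the minimax rates for estimating a large precision matrix whose Cholesky factor decays away from the diagonal. They considered two parameter spaces, which have different rates under the operator norm and a common rate under the Frobenius norm. We give a short proof of these results. Under the operator norm, one matrix identity compares a local inversion estimator with an arbitrary banded matrix. It replaces the tapering construction and both bias analyses of the original proof, and it treats the two spaces at once. Under the Frobenius norm, the upper bound follows from the first-order condition for a constrained maximum likelihood estimator, for every positive decay exponent. All lower bounds follow from one testing lemma, in which the Kullback--Leibler divergence is computed exactly.
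\end{abstract}

\section{Introduction}\label{sec:intro}

A precision matrix cannot be estimated consistently from fewer observations than variables unless it has some structure. When the variables are ordered, as in longitudinal studies, a natural assumption is that each variable is predicted mainly by its recent predecessors. This paper concerns the optimal rates of estimation under that assumption.

Let $\mathbf X=(X_1,\dots,X_p)^T\sim N(0,\Sigma)$, with $p\ge2$, and suppose that $n$ independent copies of $\mathbf X$ are observed. The precision matrix has a unique modified Cholesky decomposition
\begin{equation}\label{eq:chol}
\Omega=\Sigma^{-1}=(I-A)^TD^{-1}(I-A),
\end{equation}
with $A=[a_{ij}]$ strictly lower triangular and $D$ positive diagonal. Row $i$ of $A$ holds the coefficients in the regression of $X_i$ on $X_1,\dots,X_{i-1}$. For $\alpha,M>0$ and $\eta>1$, the two parameter spaces of Liu and Ren \cite{LR} are
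\begin{align*}
\cP&=\Big\{\Omega:\ \eta^{-1}\le\lambda_{\min}(\Omega)\le\lambda_{\max}(\Omega)<\eta,\ \ \max_i\sum_{j<i-k}|a_{ij}|<Mk^{-\alpha},\ k\in[p]\Big\},\\
\cQ&=\Big\{\Omega:\ \eta^{-1}\le\lambda_{\min}(\Omega)\le\lambda_{\max}(\Omega)<\eta,\ \ |a_{ij}|<M(i-j)^{-\alpha-1},\ j<i\Big\}.
\end{align*}
The first goes back to Bickel and Levina \cite{BL}.

The optimal estimator in \cite{LR} for the operator norm is a signed average of pieces of inverted local sample covariance matrices, and it is designed to track a tapered version of $\Omega$. Most of the proof is spent on two sources of bias. (i) Tapering changes $\Omega$. Bounding the change requires control of the truncation of a product of Cholesky factors, and truncation to a band is not uniformly bounded in the operator norm. (ii) The inverse of a block of $\Sigma$ is not a block of $\Omega$. The difference is bounded by comparing regressions on short and long pasts. Each step is carried out for each of the two spaces. We show that neither step is needed.

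\medskip
\noindent\textbf{Main Results.} We prove the two main theorems of \cite{LR}. As in that paper, they are stated in the regime $\log p=O(n)$, $n=O(p)$. Remark~\ref{rem:all} removes this restriction from the first.

\begin{theorem}[Liu and Ren]\label{thm:op}
For $\alpha>1/2$,
\[
\inf_{\tilde\Omega}\sup_{\cP}\ep\op{\tilde\Omega-\Omega}^2\asymp n^{-\frac{2\alpha-1}{2\alpha}}+\frac{\log p}{n}.
\]
For $\alpha>0$,
\[
\inf_{\tilde\Omega}\sup_{\cQ}\ep\op{\tilde\Omega-\Omega}^2\asymp n^{-\frac{2\alpha}{2\alpha+1}}+\frac{\log p}{n}.
\]
\end{theorem}

Our upper bound starts from the equation $\Sigma\Omega=I$. If $T$ is banded, a block of columns of $\Sigma T$ involves only nearby columns of $\Sigma$. Substituting $T$ into the local equations that define our estimator therefore leaves a residual with two terms. One is a submatrix of $\Sigma(\Omega-T)$, and the other is a local sampling error; see \eqref{eq:key}. This works for every banded $T$, so we never have to truncate $\Omega$. We truncate its Cholesky factor and multiply out, which gives a banded matrix automatically. For the lower bound, we hide a rank-one perturbation with unknown signs at an unknown location. This single construction yields both terms of the rate over both spaces.

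\begin{theorem}[Liu and Ren]\label{thm:f}
For $\alpha>0$,
\[
\inf_{\tilde\Omega}\sup_{\cP}\frac1p\ep\fr{\tilde\Omega-\Omega}^2\asymp
\inf_{\tilde\Omega}\sup_{\cQ}\frac1p\ep\fr{\tilde\Omega-\Omega}^2\asymp n^{-\frac{2\alpha+1}{2\alpha+2}}.
\]
\end{theorem}

The upper bound in \cite{LR} uses thresholded regressions to estimate $A$. We observe that, on average over its rows, $\Omega$ inherits the decay of $A$. This is a convex constraint on $\Omega$, and it suffices to maximize the likelihood subject to it.

No result of \cite{LR} is assumed. The probabilistic tools we quote are the inequalities of Bernstein and Hoeffding, nets on the sphere, and a textbook form of Fano's method. Each is stated where it is used.

\medskip
\noindent\textbf{Related Literature.} Cai, Zhang and Zhou \cite{CZZ} obtained the optimal rates for bandable covariance matrices by tapering, and Cai and Yuan \cite{CY} worked with partitions into blocks. Upper bounds over $\cP$ that preceded \cite{LR} are in \cite{BL,LL}. Inversion of local sample covariance matrices was used for Gaussian graphical models by Meng et al.\ \cite{MWWH}. Hu and Negahban \cite{HN}, independently of \cite{LR}, combined it with tapering and a Schur complement bound for precision matrices whose rows have polynomially decaying $\ell_1$ tails.

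The closest estimator to ours is that of Chen and Sanz-Alonso \cite{CS}. They dispense with tapering and assemble local inverses block by block, for precision matrices on a lattice with exponentially decaying row tails. Our operator norm estimator is a one-dimensional version of theirs, with narrower windows and clipped eigenvalues. What we add is the analysis: an oracle inequality that requires no entrywise decay and involves only the distance from $\Omega$ to the banded matrices. That distance was studied by Bickel and Lindner \cite{BLi}. The idea of testing a structured matrix against the equation $\Sigma\Omega=I$ is familiar from the work of Cai, Liu and Luo \cite{CLL} on sparse precision matrices.

Two ingredients are taken from \cite{LR} and proved again here: the dyadic splitting of the Cholesky factor (their Lemma C.1) and the shapes of the least favorable perturbations. For the Frobenius norm, the use of the curvature of the likelihood follows Rothman et al.\ \cite{RBLZ}. The logarithmic weights in that proof are modeled on the level-dependent thresholds of \cite{DJ,LR}.

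\medskip
\noindent\textbf{Organization of the Paper.} Section~\ref{sec:method} defines the two estimators. Section~\ref{sec:op} proves Theorem~\ref{thm:op}, and Section~\ref{sec:f} proves Theorem~\ref{thm:f}. The supplement contains a brief discussion and the proofs of the four lemmas.

\medskip
\noindent\textbf{Notation.} We write $[p]=\{1,\dots,p\}$ and $x_+=\max\{x,0\}$. For a matrix $H$, the submatrix with rows in $J$ and columns in $K$ is $H_{JK}$. The operator and Frobenius norms are $\op H$ and $\fr H$, and $\langle H,H'\rangle=\tr(H^TH')$. A matrix is \emph{$k$-banded} if its $(i,j)$ entry vanishes whenever $|i-j|>k$. The set of symmetric $p\times p$ matrices with eigenvalues in $[\eta^{-1},\eta]$ is $\cS$. The sample covariance matrix of the observations $\mathbf X^{(1)},\dots,\mathbf X^{(n)}$ and its error are
\[
S=\frac1n\sum_{r=1}^n\mathbf X^{(r)}(\mathbf X^{(r)})^T,\qquad W=S-\Sigma .
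\]
The positive constants $c$ and $C$ may change from line to line and depend only on $\alpha,\eta,M$. The constants in $\asymp$ may also depend on those in $\log p=O(n)$ and $n=O(p)$.

\section{Methodologies}\label{sec:method}

\subsection{Estimation Procedure under the Operator Norm}

Fix an integer $k\ge1$. Cut $[p]$ into consecutive blocks $K_1,K_2,\dots$ of length $k$, the last possibly shorter. Let $J_b=K_{b-1}\cup K_b\cup K_{b+1}$, where blocks that do not exist are empty. We solve the equation $SG=I$ locally: for each $b$, with $K=K_b$ and $J=J_b$, put
\begin{equation}\label{eq:G}
G_{JK}=(S_{JJ})^{-1}I_{JK},\qquad G_{J^cK}=0 .
\end{equation}
If $S_{JJ}$ is singular, put $G_{JK}=0$. The estimator $\Oop$ is obtained from $(G+G^T)/2$ by moving each eigenvalue to the nearest point of $[\eta^{-1},\eta]$. In particular, $\Oop\in\cS$.

\subsection{Estimation Procedure under the Frobenius Norm}

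Put $M_1=2^\alpha M\max\{1,\alpha^{-1}\}$ and $L=2\eta M_1(M_1+2)$. Consider the compact convex set
\[
\cC=\Big\{\Omega'=[\omega'_{jl}]\in\cS:\ \sum_{j,l:\,|j-l|>t}|\omega'_{jl}|\le Lp\,t^{-\alpha}\ \text{ for all real }t\ge1\Big\}.
\]
Our estimator is the maximum likelihood estimator over $\cC$,
\begin{equation}\label{eq:mle}
\OF=\mathop{\rm argmin}_{\Omega'\in\cC}\big\{\langle S,\Omega'\rangle-\log\det\Omega'\big\}.
\end{equation}
The objective is strictly convex, so the minimizer is unique and depends continuously on $S$.

\section{Rate Optimality under the Operator Norm}\label{sec:op}

We treat the two spaces together. In this section $(\cG,\beta)$ denotes either
\[
\big(\cP,\ \alpha-\tfrac12\big)\ \text{ with }\alpha>\tfrac12,\qquad\text{or}\qquad\big(\cQ,\ \alpha\big)\ \text{ with }\alpha>0 .
\]
In both cases the rate in Theorem~\ref{thm:op} is $n^{-2\beta/(2\beta+1)}+(\log p)/n$.

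\subsection{Minimax Upper Bound under the Operator Norm}

Let $\delta_k(\Omega)=\min\{\op{\Omega-T}:T\text{ is $k$-banded}\}$.

\begin{theorem}\label{thm:opup}
For all integers $n,k\ge1$ and every $\Omega\in\cS$,
\begin{equation}\label{eq:oracle}
\ep\op{\Oop-\Omega}^2\le C\delta_k(\Omega)^2+C\,\frac{k+\log p}{n}.
\end{equation}
Moreover,
\begin{equation}\label{eq:opup}
\sup_{\cG}\ep\op{\Oop-\Omega}^2\le Ck^{-2\beta}+C\,\frac{k+\log p}{n}.
\end{equation}
\end{theorem}

\begin{proof}
Let $T$ be any $k$-banded matrix, and put $\delta=\op{\Omega-T}$ and $\Delta=\max_b\op{W_{J_bJ_b}}$. We claim that, for every sample,
\begin{equation}\label{eq:det}
\op{\Oop-\Omega}\le24\eta^2\big(\delta+\min\{\Delta,1\}\big).
\end{equation}
The left side is at most $\eta$, so we may assume $\delta\le1$ and $\Delta\le1/(2\eta)$. Then $\op T\le2\eta$, and every $S_{J_bJ_b}$ has smallest eigenvalue at least $1/(2\eta)$.

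Fix $K=K_b$ and $J=J_b$. The columns of $T$ indexed by $K$ are supported in $J$, so $\Sigma_{JJ}T_{JK}=(\Sigma T)_{JK}$. By \eqref{eq:G}, $S_{JJ}G_{JK}=I_{JK}=(\Sigma\Omega)_{JK}$. Subtracting gives the identity
\begin{equation}\label{eq:key}
S_{JJ}\,(G-T)_{JK}=\big(\Sigma(\Omega-T)\big)_{JK}-W_{JJ}T_{JK}.
\end{equation}
Hence $\op{(G-T)_{JK}}\le2\eta(\eta\delta+2\eta\Delta)$. The matrix $G-T$ is block tridiagonal, and the norm of each of its three block diagonals is the largest norm of a block on that diagonal. Therefore
\[
\op{G-\Omega}\le\delta+6\eta^2(\delta+2\Delta)\le12\eta^2(\delta+\Delta).
\]
Symmetrizing $G$ does not increase this error. By Weyl's inequality, clipping then moves each eigenvalue by at most $\op{G-\Omega}$, so it at most doubles the bound. This proves \eqref{eq:det}.

It remains to bound the two terms in \eqref{eq:det}. The random term is handled by the usual net argument.

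\begin{lemma}\label{lem:noise}
For $\Omega\in\cS$, we have $\ep\min\{\Delta^2,1\}\le C(k+\log p)/n$.
\end{lemma}

Choosing $T$ with $\delta=\delta_k(\Omega)$, squaring \eqref{eq:det} and taking expectations gives \eqref{eq:oracle}. The next lemma is the only place where the upper bound uses the Cholesky factor.

\begin{lemma}\label{lem:approx}
For $\Omega\in\cG$, we have $\delta_k(\Omega)\le Ck^{-\beta}$.
\end{lemma}

Inserting this in \eqref{eq:oracle} gives \eqref{eq:opup}.
\end{proof}

\subsection{Minimax Lower Bound under the Operator Norm}\label{sec:oplow}

Fix a constant $\tau$ with $0<\tau<\min\{1-\eta^{-1/2},\,2^{-\alpha-1}M,\,1/16\}$.

\begin{theorem}\label{thm:oplow}
For every integer $1\le k\le p/2$,
\[
\inf_{\tilde\Omega}\sup_{\cG}\ep\op{\tilde\Omega-\Omega}^2\ge\frac{\tau^2}{16}\min\Big\{k^{-2\beta},\ \frac{k+\log p}{n}\Big\}.
\]
\end{theorem}

\begin{proof}
Let $m=\lfloor p/(2k)\rfloor\ge p/(4k)$. We call the $k\times k$ index sets $K_{2b}\times K_{2b-1}$, $b\in[m]$, \emph{cells}. A $p\times p$ matrix $A$ is \emph{admissible} if it vanishes outside the cells and $\op A\le\tau$. For such a matrix put $\Omega_A=(I-A)^T(I-A)$. The following lemma will also serve for the Frobenius norm.

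\begin{lemma}\label{lem:test}
{\rm(i)} Let $A$ be admissible. If all its rows have $\ell_1$ norm at most $\tau k^{-\alpha}$, then $\Omega_A\in\cP$. If all its entries have absolute value at most $\tau k^{-\alpha-1}$, then $\Omega_A\in\cQ$.

{\rm(ii)} Let $\|\cdot\|$ be the operator norm or the Frobenius norm. Let $\cA$ be a set of $N\ge2$ nonzero admissible matrices, each satisfying $n\fr A^2\le\frac18\log N$. If distinct members of $\cA\cup\{0\}$ are at distance at least $s>0$ in $\|\cdot\|$, then
\[
\inf_{\tilde\Omega}\max_{A\in\cA\cup\{0\}}\ep_{\Omega_A}\|\tilde\Omega-\Omega_A\|^2\ge s^2/16 .
\]
\end{lemma}

We also need the Varshamov--Gilbert bound: for every integer $d\ge1$ there is $\Theta_d\subset\{-1,1\}^d$ with
\begin{equation}\label{eq:vg}
|\Theta_d|\ge e^{d/8},\qquad\|\theta-\theta'\|_2^2\ge d\quad\text{for distinct }\theta,\theta'\in\Theta_d .
\end{equation}
Indeed, take a maximal set whose distinct members satisfy $\theta^T\theta'\le d/2$. By Hoeffding's inequality, each member excludes at most a fraction $e^{-d/8}$ of the cube. Note that $|\Theta_d|\ge2$.

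Now put $\epsilon^2=\tau^2\min\{k^{-2\beta},(k+\log p)/n\}$, with $\epsilon>0$, and define a unit vector in $\RR^k$ by
\[
v=(1,0,\dots,0)^T\ \text{ if }\cG=\cP,\qquad v=k^{-1/2}(1,\dots,1)^T\ \text{ if }\cG=\cQ .
\]
Let $\cA$ consist of the matrices that equal $\epsilon k^{-1/2}\theta v^T$ on one cell, for some $\theta\in\Theta_k$, and vanish elsewhere. Each has $\op A=\fr A=\epsilon\le\tau$. In the first case its rows have $\ell_1$ norm at most $\epsilon k^{-1/2}\le\tau k^{-\alpha}$. In the second its entries are at most $\epsilon/k\le\tau k^{-\alpha-1}$ in absolute value. Thus $\Omega_A\in\cG$ for all $A\in\cA\cup\{0\}$, by Lemma~\ref{lem:test}(i).

Distinct members of $\cA\cup\{0\}$ are at operator distance at least $\epsilon$. For two matrices on the same cell this follows from \eqref{eq:vg}. Otherwise, restrict the difference to a cell on which one of them is nonzero. Finally, $N=|\cA|\ge me^{k/8}$ and $\log p\le\log m+\log(4k)\le\log m+2k$, so
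\[
n\fr A^2\le\tau^2(k+\log p)\le\tau^2(3k+\log m)\le24\tau^2\log N\le\tfrac18\log N .
\]
Lemma~\ref{lem:test}(ii), with $s=\epsilon$, completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:op}}

Let $k_*=n^{1/(2\beta+1)}$, so that $k_*^{-2\beta}=k_*/n=n^{-2\beta/(2\beta+1)}$. The upper bound is \eqref{eq:opup} with $k=\lceil k_*\rceil$. For the lower bound, apply Theorem~\ref{thm:oplow} with $k=\min\{\lfloor k_*\rfloor,\lfloor p/2\rfloor\}$, for which $k^{-2\beta}\ge k/n$, and again with $k=1$. Averaging the two bounds gives
\begin{equation}\label{eq:both}
\inf_{\tilde\Omega}\sup_{\cG}\ep\op{\tilde\Omega-\Omega}^2\ge c\,\frac{\min\{k_*,p\}}{n}+c\min\Big\{1,\frac{\log p}{n}\Big\}.
\end{equation}
Since $k_*\le n=O(p)$ and $\log p=O(n)$, the right side has order $k_*/n+(\log p)/n$. \qed

\begin{remark}\label{rem:all}
The loss of $\Oop$ never exceeds $\eta^2$, and \eqref{eq:oracle} with $k=p$ gives the bound $Cp/n$, because $\delta_p(\Omega)=0$. Together with \eqref{eq:opup} and \eqref{eq:both}, this shows that for all $n\ge1$ and $p\ge2$ the minimax risk over $\cG$ has order
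\[
\min\Big\{1,\ \frac pn,\ n^{-\frac{2\beta}{2\beta+1}}+\frac{\log p}{n}\Big\}.
\]
\end{remark}

\section{Rate Optimality under the Frobenius Norm}\label{sec:f}

In this section $\cG$ is either $\cP$ or $\cQ$, and $\alpha>0$ is arbitrary.

\subsection{Minimax Upper Bound under the Frobenius Norm}

\begin{theorem}\label{thm:fup}
The estimator \eqref{eq:mle} satisfies
\[
\sup_{\cG}\frac1p\ep\fr{\OF-\Omega}^2\le Cn^{-\frac{2\alpha+1}{2\alpha+2}}.
\]
\end{theorem}

\begin{proof}
Let $k=\lceil n^{1/(2\alpha+2)}\rceil$. We need to know that the true parameter is feasible, and that little noise survives above a threshold that grows logarithmically away from the diagonal.

\begin{lemma}\label{lem:f}
{\rm(i)} $\cG\subset\cC$.

{\rm(ii)} There is $C_1$, depending only on $\eta$, with the following property. Put
\[
\lambda_{jl}=\frac{C_1}{\sqrt n}\log\max\Big\{1,\frac{|j-l|}{k}\Big\},\qquad R=\big[(|w_{jl}|-\lambda_{jl})_+\big]_{p\times p},
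\]
where $W=[w_{jl}]$. Then $\ep\fr R^2\le Cpk/n$ for every $\Omega\in\cS$.
\end{lemma}

Let $\Omega\in\cG$, and write $H=[h_{jl}]=\OF-\Omega$ and $\hat\Sigma=(\OF)^{-1}$. Since $\Omega\in\cC$ and $\cC$ is convex, the first-order condition for \eqref{eq:mle} gives $\langle\hat\Sigma-S,H\rangle\ge0$. Also $\Sigma-\hat\Sigma=\Sigma H\hat\Sigma$. Hence
\[
\eta^{-2}\fr H^2\le\fr{\Sigma^{1/2}H\hat\Sigma^{1/2}}^2=\langle\Sigma-\hat\Sigma,H\rangle\le-\langle W,H\rangle\le\sum_{j,l}\lambda_{jl}|h_{jl}|+\fr R\fr H .
\]
Using $\fr R\fr H\le\frac12\eta^2\fr R^2+\frac12\eta^{-2}\fr H^2$, we obtain
\[
\fr H^2\le2\eta^2\sum_{j,l}\lambda_{jl}|h_{jl}|+\eta^4\fr R^2 .
\]
Both $\Omega$ and $\OF$ lie in $\cC$, so
\[
\sum_{j,l}\lambda_{jl}|h_{jl}|=\frac{C_1}{\sqrt n}\int_k^\infty\sum_{|j-l|>t}|h_{jl}|\,\frac{dt}{t}\le\frac{2C_1L}{\alpha}\,\frac{p\,k^{-\alpha}}{\sqrt n}.
\]
Thus $p^{-1}\ep\fr H^2\le Ck^{-\alpha}n^{-1/2}+Ck/n$, and both terms have the stated order.
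\end{proof}

\subsection{Minimax Lower Bound under the Frobenius Norm}

\begin{theorem}\label{thm:flow}
Let $k=\min\{\lfloor n^{1/(2\alpha+2)}\rfloor,\lfloor p/2\rfloor\}$. Then
\[
\inf_{\tilde\Omega}\sup_{\cG}\frac1p\ep\fr{\tilde\Omega-\Omega}^2\ge\frac{\tau^2k}{64n}.
\]
\end{theorem}

\begin{proof}
The $m$ cells of Section~\ref{sec:oplow} contain $d=mk^2\ge pk/4$ entries. Let $\cA$ consist of the matrices obtained by filling these entries with $\tau n^{-1/2}\theta$, for $\theta\in\Theta_d$. Since $n^{-1/2}\le k^{-\alpha-1}$, the entries are at most $\tau k^{-\alpha-1}$ in absolute value. The row $\ell_1$ norms and the operator norm are therefore at most $\tau k^{-\alpha}$, and Lemma~\ref{lem:test}(i) applies to both spaces. By \eqref{eq:vg}, distinct members of $\cA\cup\{0\}$ are at Frobenius distance at least $\tau\sqrt{d/n}$, and
\[
n\fr A^2=\tau^2d\le8\tau^2\log|\cA|\le\tfrac18\log|\cA| .
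\]
Lemma~\ref{lem:test}(ii) bounds the risk from below by $\tau^2d/(16n)\ge\tau^2pk/(64n)$.
\end{proof}

When $n=O(p)$, this $k$ has order $n^{1/(2\alpha+2)}$. Theorems~\ref{thm:fup} and~\ref{thm:flow} then prove Theorem~\ref{thm:f}.

\newpage
\begin{center}
{\Large Supplement to ``A Short Proof of the Minimax Rates for Precision Matrices with Bandable Cholesky Factor''}
\end{center}

\appendix
\numberwithin{equation}{section}

\section{Discussion}

The identity \eqref{eq:key} and Lemma~\ref{lem:approx} take the place of the tapering decomposition and the four bias lemmas of \cite{LR} (Lemmas 1, 2, 4, 11 and 12 there), and of the regression perturbation bounds behind them (Lemma B.3). The proof of Theorem~\ref{thm:oplow} takes the place of two applications of Assouad's lemma and one of Le Cam's method. It needs no expansion of a log-determinant and no chi-square calculation.

The shorter argument also gives somewhat more. The bound \eqref{eq:oracle} holds on all of $\cS$. For instance, if every row of $\Omega$ has $\ell_1$ norm at most $Mk^{-\alpha}$ outside the $k$-band, then $\delta_k(\Omega)\le Mk^{-\alpha}$, and we recover the rate of \cite{HN}. Both of our upper bounds use normality only through \eqref{eq:bern} below, so they hold for centered sub-Gaussian observations, with constants that also depend on the sub-Gaussian norm. Finally, Theorem~\ref{thm:fup} covers all $\alpha>0$, whereas the proof of Lemma 15 in the arXiv version of \cite{LR} invokes $\alpha>1/2$. We do not revisit the adaptive and nonparanormal extensions in \cite{LR}.

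\section{Preliminary Facts}

For $\Omega\in\cS$ and unit vectors $u,v$, the product $(u^T\mathbf X)(v^T\mathbf X)$ is sub-exponential, with norm bounded in terms of $\eta$. Bernstein's inequality \cite[Corollary 5.17]{Ve} therefore gives $c_0\in(0,1]$, depending only on $\eta$, such that
\begin{equation}\label{eq:bern}
\pb(|u^TWv|>t)\le2\exp\big(-c_0n\min\{t,t^2\}\big),\qquad t>0 .
\end{equation}

Write \eqref{eq:chol} as $\Omega=B^TB$, with $B=[b_{ij}]=D^{-1/2}(I-A)$. Since $D^{-1/2}$ is the diagonal of $B$,
\begin{equation}\label{eq:B}
\op{D^{-1/2}}\le\op B\le\sqrt\eta .
\end{equation}

We also use the inequality $\op F^2\le\|F\|_1\|F\|_\infty$, in which the two factors are the largest absolute column sum and the largest absolute row sum of $F$.

\section{Proofs of Lemmas~\ref{lem:noise} and~\ref{lem:approx} in the Analysis of Theorem~\ref{thm:opup}}

\subsection{Proof of Lemma~\ref{lem:noise}}

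The unit sphere of $\RR^d$ has a $1/4$-net of at most $9^d$ points, and the norm of a symmetric $d\times d$ matrix $F$ is at most twice the maximum of $|u^TFu|$ over the net \cite[Lemmas 5.2 and 5.4]{Ve}. There are at most $p$ sets $J_b$, each of size at most $3k$. Put $N_0=2p\,9^{3k}$. By \eqref{eq:bern} and a union bound, $\pb(\Delta^2>s)\le N_0e^{-c_0ns/4}$ for $0<s\le1$. Hence
\[
\ep\min\{\Delta^2,1\}\le\int_0^\infty\min\{1,N_0e^{-c_0ns/4}\}\,ds=\frac{4(1+\log N_0)}{c_0n}\le C\,\frac{k+\log p}{n}.
\]

\subsection{Proof of Lemma~\ref{lem:approx}}

For an integer $r\ge1$, let $F_r$ keep the entries of $A$ with $r<i-j\le2r$ and vanish elsewhere. It has at most $r$ nonzero entries in each row and each column. Over $\cP$, its absolute row sums, and hence its entries, are at most $Mr^{-\alpha}$, so its absolute column sums are at most $Mr^{1-\alpha}$. Over $\cQ$, its absolute row and column sums are at most $Mr^{-\alpha}$. In both cases $\op{F_r}\le Mr^{-\beta}$.

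Let $B_k$ keep the entries of $B$ with $i-j\le k$. Then $B_k-B=D^{-1/2}(F_k+F_{2k}+F_{4k}+\cdots)$, so \eqref{eq:B} gives
\[
\op{B-B_k}\le\frac{\sqrt\eta\,M}{1-2^{-\beta}}\,k^{-\beta}.
\]
Each row of $B_k$ is supported on at most $k+1$ consecutive indices, so $B_k^TB_k$ is $k$-banded. Therefore
\[
\delta_k(\Omega)\le\op{B^TB-B_k^TB_k}\le\op{B-B_k}\big(2\op B+\op{B-B_k}\big)\le Ck^{-\beta}.
\]

\section{Proof of Lemma~\ref{lem:test} in the Analysis of Theorems~\ref{thm:oplow} and~\ref{thm:flow}}

(i) An admissible $A$ is strictly lower triangular, so $\Omega_A$ has the decomposition \eqref{eq:chol} with this $A$ and $D=I$. The eigenvalues of $\Omega_A$ lie in $[(1-\tau)^2,(1+\tau)^2]\subset(\eta^{-1},\eta)$. The entries of $A$ vanish unless $0<i-j<2k$. The decay conditions therefore follow from $\tau k^{-\alpha}<M(2k)^{-\alpha}$ and $\tau k^{-\alpha-1}<M(2k)^{-\alpha-1}$, respectively.

(ii) Let $U$ and $V$ be the unions of the odd and the even blocks. An admissible $A$ is supported on $V\times U$, so $A^2=0$ and $(\Omega_A)_{VU}=-A_{VU}$. The second fact gives $\|\Omega_A-\Omega_{A'}\|\ge\|A-A'\|$ in either norm. The first gives $\Omega_A^{-1}=(I+A)(I+A)^T$, which has determinant $1$ and trace $p+\fr A^2$. Writing $P_A$ for the law of the sample under $\Omega_A$, we get
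\[
{\rm KL}(P_A\,\|\,P_0)=\frac n2\big(\tr\Omega_A^{-1}-p-\log\det\Omega_A^{-1}\big)=\frac n2\fr A^2\le\frac1{16}\log N .
\]

We now apply \cite[Theorem 2.5]{Ts}, which reads as follows. Suppose that $N+1$ parameters, with $N\ge2$, are at mutual distance at least $s$. Suppose that their laws $P_0,\dots,P_N$ satisfy $N^{-1}\sum_{j=1}^N{\rm KL}(P_j\,\|\,P_0)\le\gamma\log N$, where $0<\gamma<1/8$. Then, under at least one of these laws, any given estimator has error at least $s/2$ with probability at least
\[
\frac{\sqrt N}{1+\sqrt N}\Big(1-2\gamma-\sqrt{\frac{2\gamma}{\log N}}\Big).
\]
For $\gamma=1/16$ and $N\ge2$ this exceeds $1/4$. The maximal risk is thus at least $(s/2)^2/4=s^2/16$.

\section{Proof of Lemma~\ref{lem:f} in the Analysis of Theorem~\ref{thm:fup}}

(i) Over either space, $\sum_{j<i-t}|a_{ij}|\le M_1t^{-\alpha}$ for all real $t\ge1$. This follows from $\lfloor t\rfloor\ge t/2$ and, over $\cQ$, from $\sum_{r>\lfloor t\rfloor}r^{-\alpha-1}\le\lfloor t\rfloor^{-\alpha}/\alpha$. By \eqref{eq:B},
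\[
\sum_{j<i-t}|b_{ij}|\le\sqrt\eta\,M_1t^{-\alpha},\qquad\sum_l|b_{il}|\le\sqrt\eta\,(M_1+2).
\]
For the second bound we used the first with $t=1$, and bounded the two remaining entries of the row by $\op B$. Now $\omega_{jl}=\sum_ib_{ij}b_{il}$, and a nonzero term with $j<l-t$ has $j<i-t$, because $l\le i$. By symmetry,
\[
\sum_{|j-l|>t}|\omega_{jl}|\le2\sum_{i=1}^p\Big(\sum_{j<i-t}|b_{ij}|\Big)\Big(\sum_l|b_{il}|\Big)\le Lp\,t^{-\alpha}.
\]

(ii) For $x>0$ we have $\min\{x\sqrt n,x^2\}\ge x-1$, so \eqref{eq:bern} gives $\pb(\sqrt n\,|w_{jl}|>x)\le6e^{-c_0x}$. Take $C_1=2/c_0$. Then
\[
\ep(|w_{jl}|-\lambda_{jl})_+^2\le\int_0^\infty12s\,e^{-c_0\sqrt n(\lambda_{jl}+s)}\,ds=\frac{12}{c_0^2n}\max\Big\{1,\frac{|j-l|}{k}\Big\}^{-2}.
\]
For each $j$, the last factor sums over $l$ to at most $2k+1+2k^2\sum_{r>k}r^{-2}\le5k$. Hence $\ep\fr R^2\le60pk/(c_0^2n)$.

\end{document}
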